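\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{\bf\em Remark}
\parskip\smallskipamount

\begin{document}

\title[A first moment proof of stability of Poisson hail]
{A first moment proof\\ of stability of Poisson hail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Poisson hail model of Baccelli and Foss, stones of random height and
random base fall on $\IZ^d$, pile up, and melt from below at unit speed. Foss,
Konstantopoulos and Mountford proved that the pile is stable at low arrival
rates if the height and the diameter of a stone have a finite moment of order
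greater than $d+1$. We give a proof of this theorem that takes about a page.
It uses the triangle inequality and one expectation, which is a geometric
series. With a different distance, the same proof gives the stability theorem
of Mountford and Wang for stones with heavier tailed bases.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is a short, self-contained proof of the power law stability theorem of
Foss, Konstantopoulos and Mountford \cite{FKM} for the Poisson hail model of
\cite{BF}. In this model each site of $\IZ^d$ is a server, and jobs centred at
the various sites arrive according to independent Poisson processes of rate
$\lambda$. Job $i$ has an arrival time $t_i\in\IR$, a centre $x_i\in\IZ^d$, a
service time $\tau_i\ge0$ and a finite team of servers $B_i\subset\IZ^d$. The
marks $(\tau_i,B_i-x_i)$ are i.i.d.\ copies of a pair $(\tau,B)$, whose two
components may be dependent. We take $0\in B$.\footnote{Nothing is lost by
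this. Otherwise, move the centre of each job to the lexicographically first
site of its team. The shift depends only on the mark, so the result is a
Poisson system of the same kind, with the same $\lambda$, the same law of
$(\tau,\diam B)$ and the same workloads.}
One may picture job $i$ as a hailstone of height $\tau_i$ and base $B_i$, which
lands on the earlier stones and melts once it reaches the ground. The workload
$W(t,y)$ is the height of the pile above $y$ at time $t$. It decreases at unit
rate while positive, and the arrival of job $i$ sets
\begin{equation}\label{evol}
W(t_i,y)=\tau_i+\max_{y'\in B_i}W(t_i-,y'),\qquad y\in B_i,
\end{equation}
leaving the other sites unchanged.

Call the system \emph{stable} if, when it starts empty at time $0$, the family
$\{W(t,y)\}_{t\ge0}$ is tight for each $y$. Baccelli and Foss \cite{BF} used a
weighted branching process to obtain stability at small rates when
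$\tau+(\diam B)^d$ has an exponential moment. (Diameters are taken in the
maximum norm.) The result we reprove is the main theorem of \cite{FKM}.

\begin{thm}\label{thm1}
If $\IE\tau^{d+1+\epsilon}+\IE(\diam B)^{d+1+\epsilon}<\infty$ for some
$\epsilon>0$, then there is $\lambda_0>0$ such that the system is stable for
every $\lambda<\lambda_0$.
\end{thm}

That paper also shows that the exponent $d+1$ cannot be lowered, and studies
uniqueness of the equilibrium; we do not return to these two questions.
Mountford and Wang \cite{MW} later showed that a heavier tail for the base can
be offset by a lighter tail for the height. Their stability theorem and
Theorem \ref{thm1} together amount to the following statement, which our
argument also gives.

\begin{thm}\label{thm2}
Let $a>0$ and $b>d$ satisfy $ab>d$. If
$\IE\tau^{1+b}+\IE(\diam B)^{d+a}<\infty$, then the system is stable for all
sufficiently small $\lambda$.
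\end{thm}

The proof in \cite{FKM} discretizes time and then has three stages: a tail
estimate for greedy lattice animals, bounds for the clusters of stones in a
unit time slab, and a second lattice animal argument for the dependent weights
carried by these clusters. In \cite{MW}, Theorem \ref{thm1} is quoted, and the
remaining range is handled by percolation estimates and an induction over
spatial scales. None of these steps is needed here. We join the centres of the
stones in a pile by a polygonal path in space-time, share the length of the
path among the dyadic sizes of stones, and take one expectation.

The ingredients have precedents. Viewing the hail as a greedy optimization
problem in dimension $d+1$, in which displacement is bounded by the sizes of
the stones used, is the idea of \cite{FKM}. Treating each range of weights
separately goes back to Cox, Gandolfi, Griffin and Kesten \cite{CGGK} and to
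Martin \cite{JM}. Gou\'er\'e and Marchand \cite{GM} introduced greedy paths
through Poisson points in order to bound the speed of a growth model with random
radii. Proposition \ref{greedy} below is a variant of their theorem, and we
claim no novelty for its statement. Exponential sums like our $Z_k$ are used by
Baslingker, Spivak and Vir\'ag \cite{BSV}, who nest them by successive
conditioning to find the sharp condition for linear growth of greedy lattice
animals. Our contribution is the direct passage from the hail to such paths,
and the short route to the required bound through inequality \eqref{split}.

We use no result from these papers. The one fact we quote is the factorial
moment formula \cite[Theorem 4.4 and Corollary 4.10]{LP}: for a Poisson process
with $\sigma$-finite intensity measure $\mu$, and measurable $f\ge0$,
\begin{equation}\label{mecke}
\IE\sum_{z_1,\dots,z_n}f(z_1,\dots,z_n)=\int f\,d\mu^{\otimes n},
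\end{equation}
where the sum is over ordered $n$-tuples of distinct points of the process.

It remains to recall how the workload is read from the arrivals. This is the
path formula of \cite{BF,FKM}, with each path replaced by the list of jobs it
meets. Arrival times are a.s.\ distinct.

\begin{definition}\label{defchain}
A \emph{chain} for $(t,y)$ is a finite sequence of jobs, labelled $1,\dots,n$,
such that
\[
t\ge t_1>\dots>t_n,\qquad y\in B_1,\qquad
B_i\cap B_{i-1}\ne\varnothing\quad(2\le i\le n).
\]
Its \emph{score} is $V=\tau_1+\dots+\tau_n-(t-t_n)$. The empty chain is allowed
and has score $0$.
\end{definition}

If finitely many jobs are fed to an empty system, then $W(t,y)$ is the largest
score of a chain for $(t,y)$ made of these jobs. Indeed, this largest score
starts at $0$, and between arrivals it decreases at unit rate while positive.
When job $i$ arrives, new chains appear only if $y\in B_i$. They consist of job
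$i$ followed by a possibly empty chain for some site of $B_i$. The best of them
scores the right side of \eqref{evol}, which is at least the previous value.
The workload of the infinite system is the increasing limit of these finite
workloads, that is, the supremum of the scores of chains whose jobs arrive
after the starting time. Remark \ref{local} shows that under our assumptions
the limit is reached with finitely many jobs.

\section{Greedy paths (one size at a time)}\label{secgreedy}

For $z=(t,x)\in\IR\times\IZ^d$ put $|z|=|t|+|x|_1$, and let $dz$ be the product
of Lebesgue measure and counting measure. For $\ell\ge1$,
\begin{equation}\label{volume}
\int e^{-|z|/\ell}\,dz
=2\ell\Big(\sum_{m\in\IZ}e^{-|m|/\ell}\Big)^d
\le2\ell(1+2\ell)^d\le(3\ell)^{d+1}.
\end{equation}

The \emph{location} of job $i$ is $z_i=(t_i,x_i)$. Its \emph{size} $S_i$ is the
least of the numbers $1,2,4,\dots$ satisfying
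\begin{equation}\label{size}
\tau_i\le S_i\qquad\text{and}\qquad |y-x_i|_1\le S_i\ \text{ for all }y\in B_i.
\end{equation}
The size $S$ of a typical job is at most $1+2\tau+2d\diam B$, so the hypothesis
of Theorem \ref{thm1} gives $\IE S^{d+1+\epsilon}<\infty$.

A \emph{path} $\gamma$ is any finite sequence of distinct jobs. If these are
labelled $1,\dots,n$, and $z_0=(0,0)$, we write
\[
n(\gamma)=n,\qquad H(\gamma)=\sum_{i=1}^nS_i,\qquad
L(\gamma)=\sum_{i=1}^n|z_i-z_{i-1}|.
\]

\begin{prop}\label{greedy}
If $\IE S^{d+1+\epsilon}<\infty$ for some $\epsilon>0$, then there is
$\lambda_0>0$ such that, for $\lambda<\lambda_0$,
\[
G:=\sup_\gamma\big(3H(\gamma)-L(\gamma)\big)<\infty\quad\text{a.s.}
\]
\end{prop}

\begin{proof}
For $k\ge0$ let $\ell_k=c\,2^{(1+\delta)k}$, where $\delta=\epsilon/(d+1)$ and
$c=3/(1-2^{-\delta})$. Thus $\ell_k\ge1$ and $\sum_k3\cdot2^k/\ell_k=1$. Define
\[
Z_k=\sum_\gamma e^{\,n(\gamma)-L(\gamma)/\ell_k},
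\]
the sum being over the nonempty paths all of whose jobs have size $2^k$.

\noindent{\bf Splitting a path by size.}
Given any path $\gamma$, let $\gamma_k$ be the subsequence formed by its jobs of
size $2^k$. The triangle inequality gives $L(\gamma_k)\le L(\gamma)$. Hence,
with $\log^+u=\log\max(u,1)$,
\[
n(\gamma_k)-L(\gamma)/\ell_k\le n(\gamma_k)-L(\gamma_k)/\ell_k\le\log^+Z_k,
\]
because the middle expression is $0$ if $\gamma_k$ is empty, and is otherwise
the logarithm of one term of $Z_k$. Multiply by $3\cdot2^k$ and sum over $k$.
The left side becomes $3H(\gamma)-L(\gamma)$, so
\begin{equation}\label{split}
G\le3\sum_{k\ge0}2^k\log^+Z_k.
\end{equation}

\noindent{\bf The first moment.}
The locations of the jobs of size $2^k$ form a Poisson process with intensity
$\lambda p_k\,dz$, where $p_k=\IP(S=2^k)$. Apply \eqref{mecke}, take the
increments $z_i-z_{i-1}$ as variables of integration, and use \eqref{volume}:
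\[
\IE Z_k=\sum_{n\ge1}\Big(e\lambda p_k\int e^{-|z|/\ell_k}\,dz\Big)^n
\le\sum_{n\ge1}q_k^n,\qquad q_k:=e\lambda p_k(3\ell_k)^{d+1}.
\]
Since $(1+\delta)(d+1)=d+1+\epsilon$,
\[
q:=\sum_kq_k=\lambda\,e\,(3c)^{d+1}\,\IE S^{d+1+\epsilon}.
\]
Let $\lambda_0$ be the rate at which $q=1$. For $\lambda<\lambda_0$ we get
$\IE\sum_kZ_k\le\sum_{n\ge1}q^n<\infty$. Almost surely, then, every $Z_k$ is
finite and only finitely many of them exceed $1$. The right side of
\eqref{split} is therefore finite.
\end{proof}

\section{Workload bound and proof of Theorem \ref{thm1}}\label{secwork}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\lambda<\lambda_0$. Take a nonempty chain for $(0,0)$ and regard it as a
path $\gamma$. Its times are monotone, so the time increments contribute
$|t_n|$ to $L(\gamma)$. Its first base contains the origin and consecutive
bases meet, so \eqref{size} gives $|x_1|_1\le S_1$ and
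$|x_i-x_{i-1}|_1\le S_i+S_{i-1}$ for $i\ge2$. Thus
$L(\gamma)\le|t_n|+2H(\gamma)$, and the score satisfies
\begin{equation}\label{score}
V\le H(\gamma)-|t_n|\le3H(\gamma)-L(\gamma)\le G.
\end{equation}
The empty chain also has score at most $G$, since $G\ge0$. Consequently, if the
system starts empty at time $-t$, its workload at time $0$ and site $0$ is at
most $G$. By translation invariance, the system started empty at time $0$
satisfies
\[
\IP(W(t,y)>u)\le\IP(G>u)\qquad\text{for all }t\ge0,\ y\in\IZ^d,\ u\ge0.
\]
By Proposition \ref{greedy}, the right side tends to $0$ as $u\to\infty$.
\end{proof}

\begin{remark}\label{local}
By \eqref{score}, a chain for $(0,0)$ whose jobs arrive in $[-t,0]$ has
$H\le G+t$. Its centres therefore lie within distance $2(G+t)$ of the origin,
so only finitely many jobs can influence the workload. The same holds at all
space-time points simultaneously, since moving the starting point of the paths
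to $z$ changes $G$ by at most $|z|$. Also, the workloads at time $0$ increase
to finite limits as the starting time recedes. Hence $W(t,\cdot)$ converges in
distribution as $t\to\infty$.
\end{remark}

\begin{remark}
It is asked in \cite{FKM} whether stability extends beyond Poisson arrivals.
Our proof needs only the inequality ``$\le$'' in \eqref{mecke}. It thus applies
to any translation invariant process of locations that satisfies this
inequality for all $n$ with $\mu=\lambda\,dz$, provided the marks are i.i.d.,
independent of the locations, and have $0\in B$. For example, the sites may
receive i.i.d.\ stationary renewal streams whose interarrival law has hazard
rate at most $\lambda$. In that case the intensity and the renewal density are
both at most $\lambda$, which gives the inequality.
\end{remark}

\section{Unequal moments and proof of Theorem \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm2}]
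Choose $\theta$ with $d/b<\theta<\min(a,1)$, and put $D=1+d/\theta$. Replace
$|\cdot|_1$ by $|\cdot|_1^\theta$, both in the definition of $|z|$ and in
\eqref{size}. Since $\theta<1$, the triangle inequality still holds. Since
$D<1+b$ and $\theta D=d+\theta<d+a$, the new size satisfies
$\IE S^{D+\epsilon}<\infty$ for some $\epsilon>0$.

The set $\{|z|\le r\}$ now has measure at most
$2r(1+2r^{1/\theta})^d\le2\cdot3^d(1+r)^D$. So in place of \eqref{volume} we
have, for $\ell\ge1$ and a constant $K=K(d,\theta)$,
\[
\int e^{-|z|/\ell}\,dz
\le2\cdot3^d\int_0^\infty(1+u\ell)^De^{-u}\,du\le K\ell^D.
\]
The proof of Proposition \ref{greedy} now applies with $\delta=\epsilon/D$ and
$q_k=e\lambda p_kK\ell_k^D$. It gives $G<\infty$ a.s.\ whenever
$q=\lambda\,eKc^D\,\IE S^{D+\epsilon}<1$. The argument of Section \ref{secwork}
used only \eqref{size} and the triangle inequality to bound scores by $G$, so
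it yields stability as before.
\end{proof}

\end{document}
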